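# The momentum as a primitive of the first variation: a short proof of the vakonomic equations and their comparison with nonholonomic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortés, de León, Martín de Diego and Martínez identified the normal extremals of a Lagrangian under admissible, possibly nonlinear, velocity constraints with the solutions of a presymplectic Hamiltonian system. They used this to compare vakonomic and nonholonomic motions. We give a simpler proof. Instead of solving an adjoint equation for the momentum, we define it by
$$p(t)\,u(t)=p_0\,u(0)+\int_0^t\delta L(u).$$
This is well defined because a variation that vanishes at time $t$ can be cut off there. Differentiating it gives all the equations of motion at once.

## 1. Known results and what is new

The paper [1] labels none of its statements a theorem. Its central result is the equivalence of the constrained variational problem, the vakonomic equations and the presymplectic equation $i_X\omega=dH_{W_0}$ (Proposition 2.3 and Section 3). Together with the symplecticity criterion (Proposition 3.3), this is Theorem A below. Its comparison with nonholonomic mechanics (Section 5, Propositions 6.1 and 6.2, and the algorithm of Section 6) is Theorem B. We prove both without using any result of [1]. We do not treat its examples or its adaptation of a theorem of Favretti (Proposition 6.5).

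**Previous proofs.** The substantial step is the existence of the multipliers. The proof in [1] treats the independent components $u^a$ of a variation as arbitrary. In general they are not, because the dependent components must also vanish at the final time. This common gap is pointed out in [3, §3.2]. The complete proofs I know are of three kinds.

- The classical proof (Bliss [2]; see [4] for a covariant treatment) is the shortest. It solves an adjoint differential equation, with constants supplied by endpoint multipliers. It then eliminates the dependent variations by integration by parts and applies the fundamental lemma of the calculus of variations.
- Gràcia, Marín-Solano and Muñoz-Lecanda [3] work in exactly our setting. They use an adapted frame, the adjoint equation, fundamental matrices and a Gram system.
- Piccione and Tausk [5] treat linear constraints by Lagrange multipliers in Banach spaces. They use generalized functions to prove that the multiplier is regular.

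Comparison criteria go back to Rumyantsev [6] and Favretti [7]. Later treatments include Crampin and Mestdag [8], Jóźwikowski and Respondek [9], and Lewis [10].

**What is new.** The contribution is in the proofs.

1. The multipliers are obtained by the cutting argument of §3.2, which I have not found in the literature. Like the classical proof, it uses the solvability of the linearized constraint and one step of linear algebra. It needs **no adjoint equation, no elimination of dependent variations and no fundamental lemma**. The only added ingredient is the rounding of a corner, and even this is unnecessary if variations with corners are admitted from the start.
2. The curvature criterion follows by inserting one vector into the resulting equation. In [1] it requires solving both systems for their accelerations. The gain over the frame computation of [8] is more modest.
3. We prove that the comparison algorithm terminates and is correct. This is asserted without proof in [1].

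The idea behind item 1 is that a path-independent integral has a potential, as with Hamilton's principal function or Willems's storage functions [11]. Equation $(\ast)$ below is Tulczyjew's form of the equations of motion (see [12]). Identity (6) is the computation of Skinner and Rusk [13].

## 2. Statements

Let $Q$ be a smooth $n$-manifold and $L:TQ\to\mathbb R$ a smooth function. Let $M\subset TQ$ be a submanifold of codimension $m$ that is *admissible*, meaning that $M\to Q$ is a submersion. Equivalently, $M$ is locally a graph
$$v^\alpha=\Psi^\alpha(q,v^a),\qquad 1\le\alpha\le m<a\le n.\tag{1}$$
Subscripts $q,v$ denote partial derivatives, and juxtaposition denotes the pairing of a covector with a vector. Tangent vectors to $TQ$ are written $(\xi,\eta)=(\delta q,\delta v)$. Put
$$\Delta_v=\{\eta:(0,\eta)\in T_vM\}\subset T_qQ,\qquad \Lambda(q,v^a,\mu)=L|_M-\mu_\alpha\Psi^\alpha .$$

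On $T^*Q\oplus TQ$, with coordinates $(q,v,p)$, put
$$\Omega=dq^A\wedge dp_A,\qquad H=pv-L,\qquad \kappa=p-L_v .$$
Let $\omega$ and $H_0$ be the restrictions of $\Omega$ and $H$ to $W_0=\{v\in M\}$. Inside $W_0$, let $W_1=\{\kappa|_\Delta=0\}$ and $\tilde M=\{\kappa=0\}$.

A $C^2$ curve $c:[0,1]\to Q$ is *admissible* if $\dot c\in M$. A *variation* of $c$ is a $C^2$ family $c_s$ of admissible curves with the same endpoints and with $c_0=c$. The curve is *critical* if $\frac{d}{ds}\big|_{0}\int_0^1L(\dot c_s)\,dt=0$ for every variation.

A *tangent field* is a continuous, piecewise $C^1$ vector field $u$ along $c$ with $(u,\dot u)\in T_{\dot c}M$. No endpoint condition is imposed. We write $\delta L(u)=L_qu+L_v\dot u$.

We call $c$ *normal* if every $C^2$ tangent field vanishing at both ends is the derivative of a variation. This covers the standard meaning of the word, namely that the differential of the endpoint map is onto. Section 5 proves this and discusses the wording of [1].

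**Theorem A.** *For an admissible curve $c$, the following are equivalent.*

*(i) $\int_0^1\delta L(u)\,dt=0$ for every $C^2$ tangent field $u$ vanishing at both ends.*

*(ii) There is a $C^1$ covector field $p$ along $c$ such that*
$$\dot p\,\xi+p\,\eta=L_q\,\xi+L_v\,\eta\qquad\text{for all }(\xi,\eta)\in T_{\dot c}M.\tag{$\ast$}$$

*(iii) $c$ is the projection of a $C^1$ curve $w$ in $W_0$ with $i_{\dot w}\omega=dH_0$.*

*(iv) (When $\dot c$ lies in one chart (1).) There are $C^1$ functions $\mu_\alpha(t)$ satisfying the vakonomic equations*
$$\frac{d}{dt}\Lambda_{v^a}=\Lambda_{q^a},\qquad \dot\mu_\alpha=\Lambda_{q^\alpha}.\tag{2}$$

*These conditions imply that $c$ is critical, and they hold for every normal critical curve.*

*Moreover, $W_1$ is the set of points at which $i_X\omega=dH_0$ has a solution. It is a $2n$-manifold, and it is symplectic if and only if $\det(\Lambda_{v^av^b})\ne0$ on it, where $\mu_\alpha=p_\alpha$.*

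Curves satisfying (i)–(iii) are called *vakonomic*. Put $E=\frac{d}{dt}L_v-L_q$. An admissible curve is *nonholonomic* if $E|_\Delta=0$ along it (the d'Alembert–Chetaev principle). Let $F^o$ be the bundle of 1-forms $f_A\,dq^A$ along $W_0$ with $f|_\Delta=0$.

For the comparison, [1] assumes that the two problems determine smooth vector fields $X_{vk}$ on $W_1$ and $X_{nh}$ on $\tilde M$. With $\Upsilon(q,v,p)=(q,v,L_v)$, set
$$S_1=\{w\in W_1: T\Upsilon\,X_{vk}(w)=X_{nh}(\Upsilon w)\}.$$
The algorithm of [1] at a point $w$ starts with $S=S_1$ and runs as follows.

> If $w\notin S$, the branch fails. Otherwise choose a maximal germ at $w$ of an embedded submanifold $C\subset S$; each choice gives a branch. If $X_{vk}$ is tangent to $C$ near $w$, call $C$ *final* and stop. If not, repeat with $S=\{x\in C:X_{vk}(x)\in T_xC\}$.

Here germs make precise the "neighbourhood of $w$" in [1], and we allow $C=\{w\}$.

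**Theorem B.**

*(a) The nonholonomic curves are the projections of the $C^1$ curves $w$ in $W_0$ with $i_{\dot w}\Omega-dH\in F^o$. Such curves $w$ lie in $\tilde M$.*

*(b) An admissible curve with $E=0$ is both vakonomic and nonholonomic.*

*(c) Let the constraints be linear, $v^\alpha=\Psi^\alpha_a(q)v^a$, and let $L_{vv}|_\Delta$ be nondegenerate, as in [1]. Then $X_{vk}$ and $X_{nh}$ exist, and $S_1$ is the common zero set of the functions*
$$g_b=v^a\,(p_\alpha-L_{v^\alpha})\,R^\alpha_{ab},\qquad R^\alpha_{ab}=\partial_a\Psi^\alpha_b-\partial_b\Psi^\alpha_a+\Psi^\beta_a\partial_\beta\Psi^\alpha_b-\Psi^\beta_b\partial_\beta\Psi^\alpha_a .$$

*(d) Whenever $X_{vk}$ and $X_{nh}$ are defined, every branch of the algorithm stops after at most $2n+1$ choices. Some branch reaches a final submanifold if and only if $\Upsilon$ maps the integral curve of $X_{vk}$ through $w$ to an integral curve of $X_{nh}$ for small $|t|$.*

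## 3. Proof of Theorem A

### 3.1 Tangent fields

In the chart (1), let $r(q,z)$ be the velocity with components $v^a=z^a$ and $v^\alpha=\Psi^\alpha(q,z^a)$. We use only two properties of $r$: it takes values in $M$, and $r(q,v)=v$ for $(q,v)\in M$. Differentiating these shows that the tangent fields are exactly the solutions of the linear equation
$$\dot u=r_q\,u+r_z\,\zeta,\tag{3}$$
with $\zeta$ piecewise continuous and otherwise arbitrary. (Given a tangent field $u$, take $\zeta=\dot u$.) The coefficients are evaluated at $(c,\dot c)$, so they are $C^1$. Two facts follow.

**(F1)** *Every $(\xi,\eta)\in T_{\dot c(t)}M$ equals $(u(t),\dot u(t))$ for some $C^2$ tangent field $u$.* Solve (3) with $\zeta\equiv\eta$ and $u(t)=\xi$. By admissibility, $\xi$ can be any vector.

**(F2)** *Every tangent field $u$ is a uniform limit of $C^2$ tangent fields $u_k$ with $u_k(0)=u(0)$ and $\dot u_k\to\dot u$ in $L^1$.* Approximate $\zeta$ in $L^1$ by smooth functions and solve (3).

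The statement in [1] is made in one chart. For a curve that leaves the chart, only the choice of $r$ changes. Embed $Q$ in $\mathbb R^N$, so that $M\subset Q\times\mathbb R^N$. By admissibility, the vectors $(0,\nu)$ with $\nu\perp\Delta_v$ form a complement to $T_vM$. By the tubular neighbourhood theorem, $r(q,v+\nu)=v$ defines a smooth map near $M$, and it has the same two properties. Equation (3) is then the linearization of the equation $\dot q=r(q,z)$ on $Q$.

### 3.2 The momentum: (i) ⇔ (ii)

If (ii) holds, then $\delta L(u)=\frac{d}{dt}(pu)$ for every tangent field $u$. Hence $\int_0^1\delta L(u)=0$ whenever $u$ vanishes at both ends.

Assume (i). On $C^2$ tangent fields, the linear functional $\int_0^1\delta L(u)$ then depends only on $(u(0),u(1))$. So there are covectors $p_0,p_1$ with
$$\int_0^1\delta L(u)=p_1u(1)-p_0u(0).\tag{4}$$
By (F2), this holds for all tangent fields. Put
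$$I_t(u)=p_0u(0)+\int_0^t\delta L(u).$$

Suppose $u(t)=0$. **Replace $u$ by zero after time $t$.** The result is again a tangent field, and (4) applied to it says that $I_t(u)=0$. Thus $I_t(u)$ depends only on $u(t)$, which is arbitrary by (F1). Hence there is a unique covector $p(t)$ with
$$p(t)\,u(t)=I_t(u)\qquad\text{for all tangent fields }u.\tag{5}$$

Near any given time, apply (5) to $n$ pointwise independent $C^2$ tangent fields. This shows that $p$ is $C^1$. Differentiating (5) gives $\dot p\,u+p\,\dot u=\delta L(u)$, which is $(\ast)$ by (F1).

### 3.3 The remaining assertions

**(ii) ⇔ (iii).** For a curve $w=(q,v,p)$ and a vector $(\xi,\eta,\pi)=(\delta q,\delta v,\delta p)$, the definitions of $\Omega$ and $H$ give
$$(i_{\dot w}\Omega-dH)(\xi,\eta,\pi)=\pi(\dot q-v)+(L_q-\dot p)\,\xi+(L_v-p)\,\eta.\tag{6}$$
The vector is tangent to $W_0$ exactly when $(\xi,\eta)\in T_vM$, with $\pi$ arbitrary. So $i_{\dot w}\omega=dH_0$ means that $\dot q=v$ and that $(\ast)$ holds.

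**(ii) ⇔ (iv).** Put $\mu_\alpha=p_\alpha$. In the coordinates $(q^A,v^a)$ of $M$, equation $(\ast)$ reads
$$\dot p_A=\Lambda_{q^A},\qquad p_a=\Lambda_{v^a}.$$
Eliminating $p_a$ gives (2). Conversely, given (2), define $p_a=\Lambda_{v^a}$.

**Criticality.** The derivative $u$ of a variation is a tangent field vanishing at both ends, and the derivative of the action is $\int_0^1\delta L(u)$. So (ii) implies that $c$ is critical. A normal critical curve satisfies (i).

**The manifold $W_1$.** The equation $i_X\omega=dH_0$ is solvable exactly where $dH_0$ vanishes on $\ker\omega=\{(0,\eta,0):\eta\in\Delta\}$. This condition is $\kappa|_\Delta=0$, or in coordinates $p_a=\Lambda_{v^a}$. So $W_1$ has the $2n$ coordinates $(q,p_\alpha,v^a)$.

The form $\omega|_{W_1}$ is the pullback of the symplectic form of $T^*Q$ under
$$(q,p_\alpha,v^a)\mapsto(q,p_\alpha,\Lambda_{v^a}).$$
The dimensions are equal, so the pullback is nondegenerate exactly where this map has nonzero Jacobian. That Jacobian is $\det(\Lambda_{v^av^b})$. ∎

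*Remark.* Sections 3.1 and 3.2 apply verbatim to $C^1$ curves, with $C^1$ tangent fields in place of $C^2$ ones. They still give $p\in C^1$, with no separate regularity argument.

## 4. Proof of Theorem B

**(a)** The form (6) lies in $F^o$ exactly when $\dot q=v$, $p=L_v$ and $(\dot p-L_q)|_\Delta=0$.

**(b)** If $E=0$, the choice $v=\dot c$, $p=L_v$ makes (6) vanish identically.

**(c)** For linear constraints, $(\Lambda_{v^av^b})$ is the matrix of $L_{vv}|_\Delta$, so $W_1$ is symplectic. Let $X_{vk}$ be the Hamiltonian field of $H_0|_{W_1}$. It solves $i_X\omega=dH_0$, because along $W_1$ we have $TW_0=TW_1\oplus\ker\omega$ and both sides vanish on $\ker\omega$.

At a point of $M$, the accelerations compatible with the constraint form a coset of $\Delta$. Also, $E$ equals $L_{vv}\ddot c$ plus a function of $(q,v)$. By nondegeneracy, exactly one compatible acceleration has $E|_\Delta=0$, and it defines $X_{nh}$. Therefore $w\in S_1$ if and only if the vakonomic curve through $w$ has $E|_\Delta=0$ at that instant.

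To compute $E|_\Delta$, let $V,Y$ be local sections of the constraint distribution with $V(q)=v$. Primes denote Jacobian matrices. Since $V$ maps into $M$, we have $(Y,V'Y)\in T_vM$. Insert this vector into $(\ast)$ and use $\dot p-L_q=E+\dot\kappa$:
$$EY+\dot\kappa\,Y+\kappa\,V'Y=0.$$
Since $\kappa Y=0$ all along the curve, $\dot\kappa\,Y=-\kappa\,Y'V$. Hence
$$EY=\kappa\,[V,Y].$$
The fields $Y_a=\partial_a+\Psi^\alpha_a\partial_\alpha$ span $\Delta$ and satisfy $[Y_a,Y_b]=R^\alpha_{ab}\partial_\alpha$. Taking $Y=Y_b$ and $V=v^aY_a$, with the $v^a$ constant, gives $EY_b=g_b$.

**(d)** A strict inclusion of submanifold germs raises the dimension. So every submanifold germ in $S$ lies in a maximal one. If $C$ is not final, the next germ chosen is strictly contained in $C$. The dimensions along a branch therefore decrease strictly, and they are at most $2n$. This gives the bound.

Let $\gamma$ be the integral curve of $X_{vk}$ with $\gamma(0)=w$. By the definition of $S_1$, the curve $\Upsilon\circ\gamma$ is an integral curve of $X_{nh}$ for small $|t|$ if and only if $\gamma(t)\in S_1$ for small $|t|$.

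If some $C$ is final, then $\gamma$ stays in $C\subset S_1$ for small $|t|$, by uniqueness of integral curves.

Conversely, suppose a short piece of $\gamma$ lies in $S_1$. It is a point or an embedded arc, so it defines a submanifold germ $O$. At each step, choose a maximal $C$ containing $O$. Along $O$ we have $X_{vk}=\dot\gamma\in TC$, so $O$ lies in the next set $S$. This branch never fails, so it ends at a final submanifold. ∎

## 5. The normality hypothesis

We first check, by the classical implicit function argument [2], that curves which are normal in the standard sense are normal in ours.

**Lemma.** *Suppose $u\mapsto u(1)$ maps the tangent fields with $u(0)=0$ onto $T_{c(1)}Q$. Then $c$ is normal.*

*Proof.* Let $u_0$ be a $C^2$ tangent field vanishing at both ends. By (F2), there are $C^2$ tangent fields $u_1,\dots,u_n$ that vanish at $0$ and whose values at $1$ form a basis. For small $s\in\mathbb R^{n+1}$, let $c_s$ solve
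$$\dot q=r\Big(q,\ \dot c+\sum_{i=0}^n s_i\dot u_i\Big),\qquad q(0)=c(0).$$
This is a $C^2$ family of admissible curves with $c_0=c$. By uniqueness for (3), $\partial c_s/\partial s_i=u_i$ at $s=0$.

By the implicit function theorem, the equation $c_s(1)=c(1)$ determines $s_1,\dots,s_n$ as functions of $s_0$. Their derivatives vanish at $0$, because $u_0(1)=0$. The resulting variation has derivative $u_0$. ∎

Remark 2.2 of [1] describes normal curves informally as those that admit nontrivial variations. If this is read as "at least one nontrivial variation", the multiplier rule is false.

**Example.** On $\mathbb R^3$, take $L=\frac12|\dot q|^2+y$, the constraint $\dot z=\dot y^2$, and $c(t)=(t,0,0)$. Every admissible curve with the same endpoints has $\int_0^1\dot y^2\,dt=0$. So $y=z=0$, while $x$ is free. Thus $c$ is a minimizer and has many nontrivial variations. But along $c$ we have $\Lambda_{\dot y}=0$ and $\Lambda_y=1$ for every $\mu$, so (2) fails.

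The hypothesis must therefore be made precise, as we have done. The equivalence of (i)–(iv) needs no normality at all.

## 6. Two complements

Two further results of [1] are immediate in this notation.

**Compatibility (Proposition 3.5).** Let the constraints be linear, with $\Delta=\ker B$ for a matrix $B$ of rank $m$, and let $G=L_{vv}$ be invertible. The map $\lambda\mapsto G^{-1}B^T\lambda$ is an isomorphism from $\ker(BG^{-1}B^T)$ onto $\{\eta\in\Delta:(G\eta)|_\Delta=0\}$. So $W_1$ is symplectic if and only if $BG^{-1}B^T$ is invertible.

**The Vershik–Gershkovich form (Section 4).** Use $\kappa$ as a coordinate in place of $p$. Then
$$\Omega=dq\wedge d\kappa+dq\wedge dL_v,\qquad H=\kappa v+(L_vv-L).$$
For a constraint distribution $\mathcal D$, the manifold $W_1=\{\kappa|_\Delta=0\}$ becomes the mixed bundle $\mathcal D\oplus\mathcal D^o$.
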